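\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\sC{{\mathcal C}}
\newcommand\sO{{\mathcal O}}
\newcommand\sY{{\mathcal Y}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}

\begin{document}
\title{Contact Manifolds in Class $\sC$: One-Forms and Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact complex contact manifolds $X$ which are bimeromorphic to K\"ahler manifolds. If $X$ is not rationally connected, then a dense Zariski open subset of $X$ is a projectivised tangent bundle. If $X$ carries a holomorphic $1$-form without zeroes, then $X$ itself is a projectivised tangent bundle. This applies to all almost homogeneous $X$ which are not rationally connected. The results hold in every dimension, and their proofs use no extremal contractions.
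\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $2n+1\geq 3$. A contact structure on $X$ is an exact sequence of vector bundles
\[
0\to F\to T_X\xrightarrow{\ \theta\ } L\to 0
\]
such that $L$ has rank one and $\theta\wedge(d\theta)^n$ vanishes nowhere. In particular $-K_X=(n+1)L$. The basic example is the bundle $\bP(T_Y)$ of tangent hyperplanes of a manifold $Y$ of dimension $n+1$. All isomorphisms with $\bP(T_Y)$ in this paper respect the contact structures.

Compact K\"ahler contact manifolds are now classified. By \cite{KPSW00} and \cite{De02}, a projective one is of the form $\bP(T_Y)$ or is Fano with $b_2=1$. The Fano ones are homogeneous by the recent work \cite{OAI26}, \cite{HLW26}; see also \cite{BFu26}. Liu \cite{Li26} showed that the non-projective ones are again of the form $\bP(T_Y)$.

Earlier, Peternell and Schrack \cite{PS12} had treated almost homogeneous K\"ahler manifolds with $b_2\geq2$. They asked what happens in Fujiki's class $\sC$, that is, when $X$ is only bimeromorphic to a compact K\"ahler manifold, and whether the symmetry assumption can be dropped. The difficulty is that the known proofs find the fibres of $X\to Y$ from rational curves which cannot break. In class $\sC$ an effective curve may be homologous to zero, so there is no degree to minimise and no cone theorem. The only earlier work in this setting that we know of is the note of Buczy\'nski and Peternell \cite{BP12} on threefolds. We claim no novelty in dimension three.

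Our first result gives the bimeromorphic classification in all dimensions, except for rationally connected manifolds. It covers in particular all contact manifolds in class $\sC$ which are not Moishezon.

\begin{theorem}\label{main}
Let $X$ be a compact contact manifold in class $\sC$ which is not rationally connected. Then there are a dense Zariski open subset $X^\circ\subset X$ and a complex manifold $Y^\circ$ such that $X^\circ\simeq\bP(T_{Y^\circ})$. This isomorphism induces a bimeromorphic contact map $X\dashrightarrow\bP(T_Y)$ with $Y$ a compact K\"ahler manifold.
\end{theorem}

In the presence of a $1$-form or of a holomorphic fibration we obtain biholomorphic statements.

\begin{theorem}\label{bihol}
Let $X$ be a compact contact manifold in class $\sC$.
\begin{enumerate}
\item If $X$ carries a holomorphic $1$-form without zeroes, then $X\simeq\bP(T_Y)$ with $Y$ a compact manifold in class $\sC$.
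\item Let $h\colon X\to S$ be a surjective holomorphic map to a reduced complex space of positive dimension, with uniruled general fibre. Then there are a finite set $\Sigma\subset S$ and a complex manifold $Y$ such that
\[
h^{-1}(S\setminus\Sigma)\simeq\bP(T_Y).
\]
If $S$ is smooth and $h$ is a submersion, then one can take $\Sigma=\emptyset$.
\end{enumerate}
\end{theorem}

Part (2) applies to the Albanese map whenever $q(X)>0$. Part (1) extends the theorem of Peternell and Schrack.

\begin{theorem}\label{almhom}
Let $X$ be an almost homogeneous compact contact manifold in class $\sC$. If $X$ is not rationally connected, then $X\simeq\bP(T_Y)$.
\end{theorem}

We also show that a contact manifold in class $\sC$ with the integral cohomology ring of $A\times\bP_n$, where $A$ is a torus of dimension $n+1$, is itself such a product (Theorem~\ref{torus}).

These results fall short of a complete classification. We do not prove that $X^\circ=X$ or $\Sigma=\emptyset$ in general, and we do not classify rationally connected contact manifolds in class $\sC$.

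The idea is to find the base $Y$ before the fibres. A closed $1$-form $\alpha$ without zeroes on $Y$ defines a section of $\bP(T_Y)$, and this section is the locus where $\alpha$ is proportional to $\theta$. That locus makes sense on any contact manifold with such a form. We realise it as the zero set of a vector field $W$ on the symplectic cone over $X$, and show that the eigenvalues of $W$ are integers which come in pairs $(k,1-k)$. A residue formula shows that an eigenvalue $k\geq2$ at one zero forces an eigenvalue at least $k+1$ at another. So only $0$ and $1$ occur, and the flow of $W$ produces the bundle structure.

Several ingredients have earlier sources. Sections of $T_X\otimes L^{-1}$ go back to Wahl's characterisation of projective space \cite{Wa83}. The pairing of weights, and its use in recognising cotangent bundles, is familiar for $\bC^*$-actions on symplectic manifolds; see \cite[Ch.~7]{Na99}. Our residue formula is the Poincar\'e--Hopf formula for an affine structure on a curve, which Guillot and Rebelo \cite{GR12} use in the study of vector fields.

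\section{Preliminaries}

\subsection{The symplectic cone}
Let $M\subset T_X^*$ be the set of non-zero covectors which vanish on $F$, with projection $\pi\colon M\to X$. Thus $M$ is the complement of the zero section in $L^{-1}$. Let $\lambda$ be the tautological $1$-form on $M$, and let $E$ be the Euler field of the $\bC^*$-action. The contact condition says that $\omega=d\lambda$ is symplectic, and we have $\iota_E\omega=\lambda$. An $n$-dimensional submanifold $P\subset X$ is \emph{Legendrian} if it is tangent to $F$, or equivalently if $\pi^{-1}(P)$ is Lagrangian.

We recall the classical description of Legendrian fibrations.

\begin{lemma}\label{leg}
Let $U$ be a contact manifold and $g\colon U\to Y$ a proper surjective submersion with connected Legendrian fibres. Then $U\simeq\bP(T_Y)$ over $Y$.
\end{lemma}

\begin{proof}
Every $m\in M$ vanishes on $\ker dg$, so it is the pull-back of a unique non-zero covector on $Y$. This defines a $\bC^*$-equivariant map $M\to T_Y^*\setminus0$ which pulls the tautological form back to $\lambda$. Since $d\lambda$ is non-degenerate, the map is locally biholomorphic. So is the induced map $U\to\bP(T_Y)$. On each fibre of $g$ the latter is a connected covering of $\bP_n$, hence bijective.
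\end{proof}

\subsection{Rational curves}
We use the following known results.

\begin{itemize}
\item[(a)] On a compact complex manifold, all rational curves through a point outside a set of measure zero are free, and so have positive anticanonical degree. A general deformation of a free curve avoids any given analytic subset of codimension at least two \cite[II.3]{Ko96}.

\item[(b)] Let $X$ be a compact manifold in class $\sC$ and $h\colon X\to S$ a surjective holomorphic map, possibly constant. There is a relative rational quotient $\varphi\colon X\dashrightarrow Z$ \cite{Ca04}. It restricts to a proper submersion $X^\circ\to Z^\circ$ between dense Zariski open subsets. The fibres over $Z^\circ$ are rationally connected and contained in fibres of $h$. They have positive dimension if the general fibre of $h$ is uniruled. A rationally connected manifold in class $\sC$ is Moishezon and has no non-zero holomorphic $1$-forms.

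\item[(c)] If the tangent sheaf of a rank one foliation on a projective manifold has positive degree on a movable curve class, then the closure of a general leaf is a rational curve \cite[Theorem~1.1]{CP19}.

\item[(d)] The Douady space of a compact manifold in class $\sC$ has countably many irreducible components. They are compact and in class $\sC$ \cite{Fu79}, \cite{Fu82}.
\end{itemize}

\begin{lemma}\label{uniruled}
A compact contact manifold $X$ in class $\sC$ is uniruled.
\end{lemma}

\begin{proof}
Let $\mu\colon\widetilde X\to X$ be a modification with $\widetilde X$ K\"ahler. Suppose that $K_{\widetilde X}$ is pseudo-effective. Then so is $K_X=-(n+1)L$, and hence so is $\mu^*L^{-1}$. By Demailly's theorem \cite{De02}, a holomorphic $1$-form on a compact K\"ahler manifold with values in the dual of a pseudo-effective line bundle is integrable. Applied to $\mu^*\theta$, this contradicts the contact condition. So $K_{\widetilde X}$ is not pseudo-effective, and $\widetilde X$ is uniruled by Ou's theorem \cite[Theorem~1.1]{Ou25}.
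\end{proof}

\section{Closed one-forms without zeroes}\label{sec:key}

Throughout this section $X$ is a compact contact manifold in class $\sC$. We are given:
\begin{itemize}
\item a dense Zariski open subset $X^\circ\subset X$ and a proper submersion $\varphi\colon X^\circ\to Z^\circ$ with rationally connected fibres of positive dimension;
\item a connected open subset $U\subset X$ and a proper holomorphic map $h\colon U\to B$ to a complex space, such that every fibre of $\varphi$ which meets $U$ is contained in a fibre of $h$;
\item a closed holomorphic $1$-form $\alpha$ on $U$ without zeroes.
\end{itemize}
All our results will follow from the next theorem.

\begin{theorem}\label{key}
The set
\[
Y=\{x\in U\mid \alpha\text{ vanishes on }F_x\}
\]
is a submanifold of dimension $n+1$. There is a holomorphic retraction $g\colon U\to Y$ such that $U\simeq\bP(T_Y)$ over $Y$.
\end{theorem}

\subsection{The Liouville field}
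From now on $M$ denotes the cone over $U$. Define vector fields $H$ and $W$ on $M$ by
\[
\iota_H\omega=\pi^*\alpha,\qquad W=E-H.
\]
The field $H$ has no zeroes. Since $\pi^*\alpha$ is closed and $\bC^*$-invariant, while $\mathcal L_E\omega=\omega$, we have
\begin{equation}\label{rel}
[E,H]=[W,H]=[W,E]=-H,\qquad \mathcal L_W\omega=\omega .
\end{equation}
Thus $H$ is homogeneous of weight $-1$, and $d\pi(H)$ defines a section
\[
\xi\in H^0(U,T_U\otimes L^{-1}).
\]
It vanishes where $H$ is proportional to $E$, that is, exactly on $Y$. We have $Y\neq U$, because $\ker\alpha$ is integrable and $F$ is not. By a \emph{leaf} we mean a leaf of the foliation defined by $\xi$ on $U\setminus Y$.

Since $\iota_W\omega=\lambda-\pi^*\alpha$, the zero set of $W$ is
\[
\widetilde Y=\{\alpha(y)\mid y\in Y\}\subset M,
\]
and $\pi$ maps it isomorphically onto $Y$. Let $A$ be the linear part of $W$ at a point of $\widetilde Y$. There $E=H$, and \eqref{rel} gives
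\begin{equation}\label{lin}
AE=E,\qquad \omega(Au,v)+\omega(u,Av)=\omega(u,v).
\end{equation}
In particular, if $k$ is an eigenvalue of $A$, then so is $1-k$.

\subsection{Compact leaves}
Let $C\subset U$ be a compact irreducible curve, tangent to $\xi$ and not contained in $Y$. Let $\nu\colon\widetilde C\to C$ be its normalisation and put $M_C=\nu^*M$. Vector fields lift to normalisations \cite{Se66}. So $E$, $H$ and $W$ lift to the smooth surface $M_C$, and $\xi$ lifts to a section $\xi_C$ of $T_{\widetilde C}\otimes\nu^*L^{-1}$. Write
\[
\nu^{-1}(Y)=\{p_1,\dots,p_m\}.
\]

\begin{lemma}\label{residue}
The zeroes of $\xi_C$ are the points $p_i$. On $M_C$ the field $W$ has exactly one zero over each $p_i$ and no others. Its eigenvalues there are $1$ and a number $\kappa_i$, which is non-zero if and only if $p_i$ is a simple zero of $\xi_C$. If all $\kappa_i$ are non-zero, then
\begin{equation}\label{GB}
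L\cdot C=\sum_{i=1}^m\frac1{\kappa_i},\qquad
\sum_{i=1}^m\Bigl(1+\frac1{\kappa_i}\Bigr)=\chi_{\rm top}(\widetilde C).
\end{equation}
In particular, $L\cdot C=0$ if $C\cap Y=\emptyset$.
\end{lemma}

\begin{proof}
If $\xi_C(p)=0$, then $\xi(\nu(p))=0$. Conversely, suppose that $\xi(\nu(p))=0$. The flow of a local vector field representing $\xi$ fixes $\nu(p)$. Since $\nu$ is finite, the lifted flow fixes $p$, so $\xi_C(p)=0$.

Let $w$ be a local coordinate on $\widetilde C$ and $r$ a linear fibre coordinate on $M_C$. By homogeneity,
\[
E=r\partial_r,\qquad H=\frac{a(w)}{r}\,\partial_w+b(w)\,\partial_r,
\]
where $a$ represents $\xi_C$. If $w=0$ is the point $p_i$, then $a(0)=0$, and $b(0)\neq0$ because $H$ has no zeroes. The only zero of $W$ over $p_i$ is $r=b(0)$. The eigenvalues there are $1$ and
\[
\kappa_i=-a'(0)/b(0).
\]

The orbits of $H$ are the solutions of $dr/r=(b/a)\,dw$. They are the horizontal sections of a meromorphic connection on $\nu^*L^{-1}$, whose poles are the $p_i$. If $\kappa_i\neq0$, the pole at $p_i$ is simple and the horizontal sections have exponent $-1/\kappa_i$. The residue theorem gives the first formula in \eqref{GB}. Counting the zeroes of $\xi_C$ gives $m=\chi_{\rm top}(\widetilde C)-L\cdot C$, and the second formula follows.
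\end{proof}

\begin{lemma}\label{general}
For all $x\in U$ outside a set of measure zero, the closure of the leaf through $x$ is a rational curve $C$ with $L\cdot C=1$, contained in a fibre of $h$. Moreover $M_C\simeq\bC^2\setminus0$, and in suitable linear coordinates
\[
W=u\,\partial_u+(s-1)\,\partial_s .
\]
\end{lemma}

\begin{proof}
Let $V\subset U$ be a fibre of $\varphi$ which is not contained in $Y$. Since $-K_V=(n+1)L|_V$, every free rational curve on $V$ has positive $L$-degree. Such curves cover a dense subset of $V$, so $H^0(V,L^{-1})=0$. The normal bundle of $V$ is trivial. Hence $\xi$ is tangent to $V$, and defines a foliation on $V$ whose tangent sheaf contains $L|_V$.

Let $\widetilde V\to V$ be a modification with $\widetilde V$ projective. It is an isomorphism outside a subset of $V$ of codimension at least two. A general free curve avoids this subset and lifts to a movable curve on $\widetilde V$. The tangent sheaf of the induced foliation has positive degree on it. By (c), the closure of a general leaf in $V$ is a rational curve.

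By (a), for almost all $x$ the resulting curve $C$ through $x$ satisfies $L\cdot C\geq1$. Then $\xi_C$ has a zero by Lemma~\ref{residue}. But $\xi_C$ is a section of a line bundle of degree $2-L\cdot C$, so $L\cdot C=1$.

It follows that $M_C\simeq\bC^2\setminus0$, with $E$ the usual Euler field. The field $H$ extends to $\bC^2$ and has weight $-1$, so it is constant. Choose linear coordinates with $H=\partial_s$.
\end{proof}

\begin{lemma}\label{all}
The closure of every leaf is a compact irreducible curve which lies in a fibre of $h$ and meets $Y$.
\end{lemma}

\begin{proof}
The compact one-dimensional subspaces of $U$ form an open subset of the Douady space of $X$. Those which are invariant under $\xi$ form a closed analytic subset of it. Let $T$ be an irreducible component of this subset which contains one of the curves of Lemma~\ref{general}.

The general member of $T$ is reduced and irreducible, so all members are connected. One member is contracted by $h$, so all are, by the rigidity lemma. The general member has $L$-degree one and hence meets $Y$ by Lemma~\ref{residue}. Therefore all members meet $Y$.

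By (d) and the properness of $h$, the space $T$ is proper over $B$. So the union of its members is a closed analytic subset of $U$. There are countably many such components $T$, and together they cover almost all of $U$. Hence the members of one of them cover $U$.

Let $x\in U\setminus Y$, and let $\Gamma$ be the support of a member through $x$. The leaf through $x$ is $C\setminus Y$ for an irreducible component $C$ of $\Gamma$. Two distinct invariant curves can meet only in $Y$. If $C$ were disjoint from $Y$, connectedness would give $\Gamma=C$, although $\Gamma$ meets $Y$.
\end{proof}

\subsection{The eigenvalues}
At this stage the limits of the curves in Lemma~\ref{general} might still be reducible, with components of arbitrary $L$-degree. The next proposition rules this out.

\begin{proposition}\label{weights}
Near each of its zeroes, the field $W$ on $M$ has the form
\[
W=\sum_{i=0}^n z_i\,\partial_{z_i}
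\]
in suitable holomorphic coordinates $(y_0,\dots,y_n,z_0,\dots,z_n)$.
\end{proposition}

\begin{proof}
\emph{Step 1: linearisation.}
On a small neighbourhood of a zero, the flow $\exp(\tau W)$ is defined for $\tau$ in the segment $[0,2\pi i]$. In the coordinates of Lemma~\ref{general}, every orbit with $u\neq0$ is complete and has period $2\pi i$. So $\exp(2\pi iW)$ is the identity on a dense subset of our neighbourhood, and hence on all of it. Thus $iW$ generates a holomorphic circle action near the zero. By Cartan's averaging argument, $W$ is linear and diagonal in suitable coordinates, with integer eigenvalues.

\emph{Step 2: the numbers $\kappa_i$.}
Let $C$ be the closure of any leaf. The map $M_C\to M$ is finite, generically injective and compatible with $W$. So $W$ is periodic near its zeroes on $M_C$ as well, and can be linearised there. Hence the $\kappa_i$ are integers. They are non-zero, because the zeroes of $W$ on $M_C$ are isolated. In particular \eqref{GB} holds for $C$.

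Through the zero over $p_i$ there is an invariant disc in $M_C$ on which $W=\kappa_i\,w\partial_w$. Map it to $M$, and take a linearising coordinate on $M$ which does not vanish identically on the image. If this coordinate vanishes to order $e\geq1$ at $w=0$, its eigenvalue is $e\kappa_i$. So
\begin{equation}\label{mult}
e\kappa_i\text{ is an eigenvalue of }W\text{ at }\alpha(\nu(p_i))\text{ for some integer }e\geq1 .
\end{equation}

\emph{Step 3: the largest eigenvalue.}
Fix a fibre $U_b$ of $h$. The characteristic polynomial of the linear part of $W$ depends holomorphically on the point of the compact analytic set $Y\cap U_b$. So only finitely many eigenvalues occur over $U_b$. Let $k$ be the largest, and suppose that $k\geq2$.

Take a zero over $U_b$ with eigenvalue $k$, and let $D$ be a corresponding coordinate axis. By \eqref{lin}, $E$ is an eigenvector with eigenvalue $1$, so $D$ is not tangent to $E$. Hence $\pi(D)$ is a smooth germ of a curve. Away from the origin, $d\pi(W)=-d\pi(H)$ is a non-zero tangent vector to it. So $\pi(D)$ is a branch of the closure $C$ of a leaf. By Lemma~\ref{all}, $C$ is compact and lies in $U_b$. The branch $\pi(D)$ gives a point, say $p_1$, with $\kappa_1=k$.

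Consider the second formula in \eqref{GB}. As the $\kappa_i$ are non-zero integers, each term $1+1/\kappa_i$ is either $0$ or at least $1/2$. The first term is positive, so $\chi_{\rm top}(\widetilde C)=2$ and
\[
\sum_{i\geq2}\Bigl(1+\frac1{\kappa_i}\Bigr)=1-\frac1k .
\]
The right hand side lies strictly between $0$ and $1$. So exactly one term on the left is non-zero, and for this term $\kappa_i=-k$. By \eqref{mult}, $W$ has an eigenvalue at most $-k$ at some zero over $U_b$. By \eqref{lin} it then has an eigenvalue at least $k+1$ there. This contradicts the choice of $k$.

So all eigenvalues are at most $1$. By the symmetry $k\mapsto1-k$ they are $0$ and $1$, each with multiplicity $n+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{key}}
By Proposition~\ref{weights}, $Y\simeq\widetilde Y$ is smooth of dimension $n+1$. By \eqref{mult}, all the numbers $\kappa_i$ equal $1$, on every leaf. Lemma~\ref{all} and \eqref{GB} now show that the closure of each leaf meets $Y$ in exactly one point. Define $g\colon U\to Y$ by sending each leaf to this point, and by $g|_Y={\rm id}$.

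We first describe $g$ near a point of $Y$, using the coordinates $(y,z)$ of Proposition~\ref{weights}. The relation $[W,H]=-H$ gives
\[
H=\sum_i c_i(y)\,\partial_{z_i}.
\]
So $H$ and $E=W+H$ are tangent to the fibres of the projection $(y,z)\mapsto y$. These fibres are Lagrangian, because $\mathcal L_W\omega=\omega$ excludes all terms $dz_i\wedge dz_j$ from $\omega$. The projection therefore descends to a submersion from a neighbourhood of our point onto an open subset of $Y$, with Legendrian fibres. It is the identity on $Y$. If $\pi(y,z)\notin Y$, the path $\pi(y,e^\tau z)$, $\tau\leq0$, stays in one leaf and tends to $\pi(y,0)$ as $\tau\to-\infty$. So this submersion is $g$.

Now let $x\in U\setminus Y$, and choose a point $x'$ on the same leaf and close to $g(x)$. Composing flows of local vector fields proportional to $\xi$, we obtain a biholomorphic map from a neighbourhood of $x$ to a neighbourhood of $x'$ which moves each point within its leaf. This map preserves $g$. Hence $g$ is a holomorphic submersion everywhere.

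The form $\theta$ vanishes on $\ker dg$ near $Y$, hence on all of the connected manifold $U$. The fibre $g^{-1}(y)$ is a union of irreducible curves through $y$, so it is connected. Finally $h\circ g=h$, so $g$ is proper. We conclude by Lemma~\ref{leg}. \qed

\medskip
The bundle structure does not depend on $\alpha$.

\begin{lemma}\label{unique}
The fibres of $g$ are exactly the Legendrian submanifolds $P\subset U$ with $(P,L|_P)\simeq(\bP_n,\sO(1))$.
\end{lemma}

\begin{proof}
The fibres of $\bP(T_Y)\to Y$ have this form. Conversely, let $P$ be such a submanifold. The pull-back of $\alpha$ to $P$ vanishes, so $H$ is tangent to the Lagrangian submanifold $\pi^{-1}(P)\simeq\bC^{n+1}\setminus0$. There it has weight $-1$, so it is a non-zero constant vector field. Hence $\xi|_P$ has a single zero $y$, and the closures of its leaves are the lines through $y$. So $P\subset g^{-1}(y)$, and equality holds for reasons of dimension.
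\end{proof}

\section{Fibrations}

\subsection{The rational quotient}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi\colon X^\circ\to Z^\circ$ be the rational quotient of $X$, as in (b). Its fibres have positive dimension by Lemma~\ref{uniruled}, and $\dim Z^\circ>0$ because $X$ is not rationally connected.

Let $B\subset Z^\circ$ be a coordinate ball and $t$ one of its coordinates. Theorem~\ref{key} applies to $U=\varphi^{-1}(B)$, $h=\varphi|_U$ and $\alpha=\varphi^*dt$. By Lemma~\ref{unique}, the resulting bundle structures agree on overlaps. Their bases glue to a manifold $Y^\circ$, proper over $Z^\circ$, and we obtain
\[
g\colon X^\circ\simeq\bP(T_{Y^\circ})\to Y^\circ .
\]

It remains to compactify $Y^\circ$. The fibres of $g$ are projective spaces with trivial normal bundle. So $Y^\circ$ is an open subset of an irreducible component $\sY$ of the Douady space of $X$. By (d), $\sY$ is compact and in class $\sC$. The members of $\sY$ contained in $X^\circ$ form a connected Zariski open subset. It contains $Y^\circ$ as an open subset, which is also closed because $Y^\circ$ is proper over $Z^\circ$. So $Y^\circ$ is Zariski open in $\sY$.

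The universal family shows that $g$ extends to a meromorphic map $X\dashrightarrow\sY$. Let $Y$ be a compact K\"ahler manifold bimeromorphic to $\sY$. Then $x\mapsto dg(F_x)$ is the required bimeromorphic contact map $X\dashrightarrow\bP(T_Y)$.
\end{proof}

\subsection{Holomorphic fibrations}

\begin{proof}[Proof of Theorem~\ref{bihol}]
(1) Holomorphic forms on a compact manifold in class $\sC$ are closed. Apply Theorem~\ref{key} with $\varphi$ the rational quotient, $U=X$ and $B$ a point. The manifold $Y$ is a holomorphic image of $X$, so it is in class $\sC$.

(2) Let $\varphi$ be the relative rational quotient of $h$. Call a point $s\in S$ \emph{good} if there is a holomorphic function $f$ near $s$ such that $d(f\circ h)$ has no zero on $h^{-1}(s)$. Let $\Sigma$ be the set of the other points.

If $s$ is good, then $d(f\circ h)$ has no zero over some open neighbourhood $B$ of $s$, because $h$ is proper. Theorem~\ref{key} applies to each connected component of $h^{-1}(B)$. By Lemma~\ref{unique} the bundle structures glue, and $h^{-1}(S\setminus\Sigma)\simeq\bP(T_Y)$. If $h$ is a submersion onto a manifold, then every point is good.

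We show that $\Sigma$ is finite. Fix $s_0\in S$ and embed a neighbourhood of $s_0$ in $\bC^N$ by functions $f_1,\dots,f_N$ vanishing at $s_0$. A holomorphic function on a manifold is locally constant on its critical locus. Since $h^{-1}(s_0)$ is compact, we may therefore shrink the neighbourhood so that $0$ is the only possible critical value of each $f_i\circ h$. At any other point $s$ of the neighbourhood some $f_i(s)$ is non-zero, and so $s$ is good. Thus $\Sigma$ has no accumulation point in the compact space $S$.
\end{proof}

\begin{corollary}\label{alb}
Let $X$ be a compact contact manifold in class $\sC$ with $q(X)>0$. Then $X$ is a projectivised tangent bundle outside finitely many fibres of its Albanese map.
\end{corollary}

\begin{proof}
The Albanese map is not constant and contracts all rational curves. By Lemma~\ref{uniruled}, the general fibre over its image is uniruled.
\end{proof}

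\section{Symmetries and rigidity}

\subsection{The almost homogeneous case}

\begin{proposition}\label{field}
Let $X$ be a compact contact manifold in class $\sC$. If ${\rm Aut}^0(X)$ acts non-trivially on the Albanese torus of $X$, then $X\simeq\bP(T_Y)$.
\end{proposition}

\begin{proof}
By assumption there are a holomorphic vector field $v$ and a holomorphic $1$-form $\alpha$ such that the constant $\alpha(v)$ is non-zero. So $\alpha$ has no zeroes, and Theorem~\ref{bihol}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{almhom}]
Suppose that ${\rm Aut}^0(X)$ acts trivially on the Albanese torus. By Fujiki's structure theorem \cite{Fu78}, it is then a linear algebraic group acting meromorphically on $X$. As it has an open orbit, $X$ is unirational, hence rationally connected. This is excluded, so Proposition~\ref{field} applies.
\end{proof}

\subsection{Products of a torus and a projective space}
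Peternell and Schrack \cite[Section~7]{PS12} study limits of the homogeneous contact manifolds $A\times\bP_n$ and show that these need not be products. Among contact manifolds, such products are determined by their cohomology.

\begin{theorem}\label{torus}
Let $X$ be a compact contact manifold of dimension $2n+1$ in class $\sC$. Suppose that $H^*(X,\bZ)$ is isomorphic to the cohomology ring of the product of $\bP_n$ and a complex torus of dimension $n+1$. Then $X\simeq A\times\bP_n$, where $A$ is the Albanese torus of $X$.
\end{theorem}

\begin{proof}
We have $\dim A=n+1$, and the Albanese map $a\colon X\to A$ induces an isomorphism on $H^1(\,\cdot\,,\bZ)$. By the assumption on the ring, $a^*$ is injective and maps the class of a point to an indivisible class. In particular $a$ is surjective.

By Corollary~\ref{alb} there is a finite set $\Sigma\subset A$ with $a^{-1}(A\setminus\Sigma)\simeq\bP(T_Y)$. There $a$ factors through a proper generically finite map $b\colon Y\to A\setminus\Sigma$. A general fibre of $a$ consists of $\deg b$ homologous copies of $\bP_n$. Hence $\deg b=1$.

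We claim that $a$ maps no prime divisor $D\subset X$ to a set of codimension at least two. Indeed,
\[
H^2(X,\bQ)=a^*H^2(A,\bQ)\oplus\bQ\,c_1(L).
\]
Such a divisor would be disjoint from a general fibre, so that $[D]=a^*\delta$ for some $\delta$. By the projection formula,
\[
\delta=a_*\bigl([D]\cdot c_1(L)^n\bigr).
\]
The right hand side vanishes, since it comes from a homology class of real dimension $2n$ on $a(D)$. But a non-zero effective divisor on a manifold in class $\sC$ is not homologous to zero, as one sees on a K\"ahler modification. This proves the claim.

So the modification $b$ has no exceptional divisor and is an isomorphism, and $a^{-1}(\Sigma)$ has codimension at least two. The vector fields on $A$ lift to $\bP(T_{A\setminus\Sigma})$ and extend to $X$ by Hartogs' theorem. Thus $a$ is a submersion. By Theorem~\ref{bihol}(2) we may take $\Sigma=\emptyset$, and $X\simeq\bP(T_A)=A\times\bP_n$.
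\end{proof}

\subsection{Open questions}
(1) Is every contact manifold in class $\sC$ which is not rationally connected isomorphic to some $\bP(T_Y)$? If $q(X)>0$, only finitely many fibres of the Albanese map remain to be understood. Along such a fibre every function pulled back from the base has a critical point, so Section~\ref{sec:key} does not apply.

(2) Is a Moishezon contact manifold with $b_2=1$ homogeneous? For threefolds this is proved in \cite{BP12}.

\end{document}
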